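\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\d{\partial}

\title{\Large\bfseries The regularity threshold for the observability\\ of $1$-D wave equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
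\maketitle

\subsubsection*{Abstract}
{\small Fanelli and Zuazua proved that the equation $\om(x)\d_t^2u=\d_x^2u$ is observable from one endpoint when $\om$ is in the integral Zygmund class and the time exceeds the duration $2T_\om$ of a round trip. We prove observability in the critical time $2T_\om$ under a weaker, oscillatory, Zygmund condition. We then find the exact threshold for typical coefficients. For $0<s<1$ and $1\le p\le\infty$, almost every density in $W^{s,p}\cap L^\infty$ (in the sense of prevalence) is observable in the energy space if $s>\max\{1/2,1/\sqrt p\}$, and almost none is otherwise. Strictly below the threshold the loss of derivatives is infinite. For H\"older densities the typical threshold is thus $1/2$, whereas the worst-case one is $1$. Finally, we characterize the bounded measurable densities that are observable with finite loss in the critical time, and we show that all of them belong to $H^s$ for every $s<1/2$.}

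\section{Introduction and main results}

\subsection{Motivations}

This paper determines how much regularity a typical density needs for the $1$-D wave equation to be observable from one endpoint. Let $\Omega=\,]0,1[$ and consider
\begin{equation}\label{eq:we}
\left\{\begin{array}{ll}
\om(x)\,\d_t^2u-\d_x^2u=0&\mbox{in }\ ]0,T[\,\times\Omega\\[.5ex]
u(t,0)=u(t,1)=0&\mbox{in }\ ]0,T[\\[.5ex]
u(0,\cdot)=u_0,\quad \d_tu(0,\cdot)=u_1&\mbox{in }\ \Omega,
\end{array}\right.
\end{equation}
where $\om$ is measurable and
\begin{equation}\label{eq:hyp}
0<\om_*\le\om(x)\le\om^*.
\end{equation}
The energy $E=\frac12\int_\Omega(\om|\d_tu|^2+|\d_xu|^2)\,dx$ is constant. The travel time is
$$
y(x):=\int_0^x\sqrt{\om},\qquad T_\om:=y(1).
$$
For $m\in\N$, the observability estimate with a loss of $m$ derivatives is
$$
E\le C\,\|\d_xu(\cdot,0)\|^2_{H^m(0,T)}.\leqno(O_m)
$$
We require it for finite sums of eigenmodes; it then extends by density to data in the domain of a sufficiently high power of the generator. The case $m=0$ is observability in the energy space.

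For $T>2T_\om$, estimate $(O_0)$ holds if $\om\in BV$ \cite{FCZ}. Write $\delta_h^2f=f(\cdot+h)+f(\cdot-h)-2f$. Using the energy estimates of Tarama \cite{Tar}, Fanelli and Zuazua \cite{FZ} proved $(O_0)$ for $T>2T_\om$ under the integral Zygmund condition
\begin{equation}\label{eq:Z}
\int_h^{1-h}|\delta_h^2\om|\,dx\le C\,h\,K_h\qquad(0<h<1/2)
\end{equation}
with $K_h=1$. They obtained a finite loss when $K_h=\log(1+1/h)$, which covers log-Lipschitz densities. On the negative side, Castro and Zuazua \cite{CZ} adapted the resonant coefficients of \cite{CDS} to build a density, H\"older continuous of every order less than $1$, with infinite loss. This counterexample was refined in \cite{FZ}. The later results \cite{DE,EIMO} treat rough coefficients in any dimension, under a one-sided bound on a directional derivative. In dimension one such a bound forces locally bounded variation, except possibly at one point.

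For the closely related Cauchy problem with a time-dependent speed, Ghisi and Gobbino \cite{GG26} recently showed that the classical approximate energies do not reach beyond conditions of Zygmund type. Exploiting cancellations, they also constructed particular speeds with no loss of derivatives whose Sobolev regularity does not exceed $1/2$, and they asked about the thresholds that separate good and bad coefficients.

So, below one derivative, regularity alone does not decide observability. We give a sufficient condition that retains cancellations, and we determine in which Sobolev and H\"older spaces the counterexamples are exceptional.

\subsection{Main results}

Define $\sigma:\R\to\R$ by $\sigma(y(x))=\frac14\log\om(x)$ on $[0,T_\om]$, and $\sigma=0$ elsewhere. For $r\ge1$ and $0<h<1/2$ set
\begin{equation}\label{eq:V}
V_r(h):=\sup\ \sum_j\left|\frac1h\int_{I_j}\delta_h^2\sigma(y)\,e^{i\pi y/h}\,dy\right|^r,
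\end{equation}
the supremum being over finite families of disjoint intervals $I_j\subset\R$.

\begin{thm}\label{th:osc}
Assume \eqref{eq:hyp} and let $1\le r<2$.
\begin{itemize}
\item[(i)] If $\sup_hV_r(h)<\infty$, then for every $T\ge2T_\om$
\begin{equation}\label{eq:two}
C^{-1}E\le\int_0^T|\d_xu(t,0)|^2\,dt\le C\,E,
\end{equation}
where $C$ depends only on $T$, $r$, $\om_*$, $\om^*$ and $\sup_hV_r(h)$.
\item[(ii)] If $V_r(h)\le C\log(1+1/h)$, there is $m$ such that $(O_m)$ holds for every $T\ge2T_\om$. For $T>2T_\om$ its right-hand side can be replaced by $C\int_0^T|\d_t^m\d_xu(t,0)|^2dt$.
\end{itemize}
\end{thm}

\begin{rem}
For $r=1$ the exponential plays no role: $V_1(h)=h^{-1}\|\delta_h^2\sigma\|_{L^1}$, and \eqref{eq:Z} implies $V_1(h)\le CK_h$ (Lemma \ref{l:Z}). Hence the case $r=1$ contains the two main theorems of \cite{FZ}, and adds the critical time.
\end{rem}

The next theorem shows how much is gained by taking $r>1$. For $0<s<1$ and $1\le p\le\infty$, let $X=X^{s,p}$ be the real Banach space $W^{s,p}(\Omega)\cap L^\infty(\Omega)$, where $W^{s,\infty}=\mathcal C^{0,s}$. Let $X_+$ be the open set of those $\om\in X$ that satisfy \eqref{eq:hyp} for some constants.

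Following \cite{HSY}, a Borel set $S\subset X$ is \emph{shy} if there is a random function $W$, with values in a compact subset of $X$, such that $\PP(\om_0+W\in S)=0$ for \emph{every} $\om_0\in X$. A property holds for \emph{almost every} $\om\in X_+$ if it fails only on a shy set. In finite dimension the shy sets are the Lebesgue null sets.

\begin{thm}\label{th:ae}
Let $0<s<1$, $1\le p\le\infty$ and
$$
s_p:=\max\left\{\frac12,\ \frac1{\sqrt p}\right\}.
$$
\begin{itemize}
\item[(i)] If $s>s_p$, there is $r<2$ such that $\sup_hV_r(h)<\infty$ for almost every $\om\in X_+$. For these densities \eqref{eq:two} holds for all $T\ge2T_\om$.
\item[(ii)] If $s=s_p$, then for almost every $\om\in X_+$ estimate $(O_0)$ fails for all $T$.
\item[(iii)] If $s<s_p$, then for almost every $\om\in X_+$ estimate $(O_m)$ fails for all $T$ and all $m$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] Almost every $s$-H\"older density is observable without loss exactly when $s>1/2$. Almost none satisfies \eqref{eq:Z}, since that condition defines a proper Borel subspace.
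\item[(ii)] We have $s_1=1$. In the $L^1$ scale used in \cite{FZ}, one derivative is needed even for typical densities.
\end{itemize}
\end{rem}

The exponent $1/2$ is also an obstruction for each individual density. Let $B(z)=v(1)$, where $v''+z^2\om v=0$, $v(0)=0$ and $v'(0)=z$.

\begin{thm}\label{th:crit}
Assume only \eqref{eq:hyp}. If $T<2T_\om$, no estimate $(O_m)$ holds. If $T=2T_\om$, then $(O_m)$ holds for some $m$ if and only if $B$ has at most polynomial growth on $\R$. In that case
\begin{equation}\label{eq:nec}
\int_0^{1-h}|\om(x+h)-\om(x)|^2dx\le C\,h\log(1+1/h)\qquad(0<h<1/2),
\end{equation}
and so $\om\in H^s(\Omega)$ for every $s<1/2$.
\end{thm}

Several ingredients come from other settings. Bounding a transfer matrix by the $r$-variation, $r<2$, of partial Fourier integrals rests on the work of Young and Lyons (see \cite{FV}). It is used for the nonlinear Fourier transform in \cite{OSTTW}, after Christ and Kiselev \cite{CK}. The critical time is reached by the classical method of generating functions \cite{AI,Lev}. The flux identities below belong to the theory of Krein and de Branges, and the link between logarithmic integrals and the $L^2$ oscillation of a string was developed by Bessonov and Denisov \cite{BD}. Galeati and Gubinelli \cite{GaGu} used random processes to prove that bounds on oscillatory integrals are prevalent. Our treatment of random matrix products through unitary representations follows Furstenberg's idea, in the quantitative spirit of Shubin, Vakilian and Wolff \cite{SVW}.

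Section \ref{s:tools} collects the tools. Section \ref{s:proof} proves the positive statements and Section \ref{s:sharp} the negative ones. Section \ref{s:control} gives the consequences for controllability, and Section \ref{s:further} discusses the Cauchy problem and the questions left open.

\section{Tools}\label{s:tools}

We write $\|\cdot\|_p$ for $L^p$ norms, and $a\sim b$ when $c\,a\le b\le C\,a$.

\subsection{The sidewise system}

For $z\in\mathbb C$ consider
\begin{equation}\label{eq:S}
v'=z\,w,\qquad w'=-z\,\om\,v.
\end{equation}
Let $M(x,x';z)$ be the matrix that maps $(v,w)(x)$ to $(v,w)(x')$. It is entire in $z$, real for real $z$, and has determinant $1$, so $\|M^{-1}\|=\|M\|\ge1$. By Gronwall's lemma,
\begin{equation}\label{eq:gron}
\|M(x,x';z)\|\le\exp(C|z|\,|x-x'|).
\end{equation}
Let $\phi,\psi$ be the solutions with $\phi(0,z)=\psi(1,z)=(0,1)$, and write $\phi(1,z)=(B(z),A(z))$.

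The operator $\D(v,w)=(-w'/\om,v')$, with domain $H^1_0\times H^1$, is self-adjoint with compact resolvent in $L^2(\om\,dx)\times L^2(dx)$. Its eigenvalues $(\la_n)_{n\in\mathbb Z}$ are the zeros of $B$. We have $\la_{-n}=-\la_n$, and $|\la_n|\sim|n|$ by the min-max principle. Let $\kappa_n$ be the squared norm of the eigenvector $\phi(\cdot,\la_n)$. The solutions occurring in $(O_m)$ are given by the finite sums $(-i\d_tu,\d_xu)=\sum_{n\ne0}c_ne^{i\la_nt}\phi(x,\la_n)$, for which
\begin{equation}\label{eq:modes}
2E=\sum\kappa_n|c_n|^2,\qquad g(t):=\d_xu(t,0)=\sum c_ne^{i\la_nt}.
\end{equation}

The following identities are checked by differentiation. First,
\begin{equation}\label{eq:dz}
(w\,\d_zv-v\,\d_zw)'=\om v^2+w^2,\qquad\mbox{so that}\qquad A(\la_n)B'(\la_n)=\kappa_n.
\end{equation}
Next, for $\Im z\ge0$ the flux $\F:=\Re(i\bar vw)$ satisfies
\begin{equation}\label{eq:flux}
\F'=\Im z\,(\om|v|^2+|w|^2)\ge2\Im z\,\sqrt\om\,\F.
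\end{equation}
If $z=i\tau$ with $\tau>0$, and $q:=iw/v$ is positive, then
\begin{equation}\label{eq:ric}
q'=\tau(\om-q^2),\qquad(\log\F)'=2\tau\sqrt\om+\tau\,(q-\sqrt\om)^2/q.
\end{equation}
Finally, let $n$ be a Lipschitz function with values in $[\sqrt{\om_*},\sqrt{\om^*}]$, and $Z_\pm=n^{1/2}v\pm in^{-1/2}w$. Then
\begin{equation}\label{eq:wkb}
|Z_\pm'\pm iz\sqrt\om\,Z_\pm|\le C\left(|n'|+|z|\,|n-\sqrt\om|\right)|(v,w)|.
\end{equation}
Taking $n$ close to $\sqrt\om$ in $L^1$ gives $|B(z)|\le C_\eps e^{T_\om|\Im z|+\eps|z|}$ for every $\eps>0$. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{eq:PL}
|B(\la)|\le C(1+|\la|)^k\ \mbox{ on }\R\quad\Longrightarrow\quad|B(z)|\le C'(1+|z|)^ke^{T_\om|\Im z|}.
\end{equation}

\subsection{Variation and fractional regularity}

For an interval $I$, let $F(I)$ be the increment of $F$ on $I$. Set $[F]_r^r=\sup\sum_j|F(I_j)|^r$, over disjoint intervals. We use Young's inequality (see \cite{FV}): for $1\le r<2$,
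\begin{equation}\label{eq:young}
\Bigl[\int f\,dF\Bigr]_r\le C_r\,(\|f\|_\infty+[f]_r)\,[F]_r,
\end{equation}
where $\int f\,dF$ is the indefinite Riemann--Stieltjes integral of continuous functions. This integral obeys the usual chain rule and integration by parts.

\begin{lemma}\label{l:young}
Let $1\le r<2$ and $Y'=(F'+R)Y$ on $[a,b]$, where $F$ is an absolutely continuous matrix and $R\in L^1$. Then $|Y(b)|\le\exp\bigl(C(1+[F]_r^r+\|R\|_1)\bigr)|Y(a)|$.
\end{lemma}

\begin{proof}
Cut $[a,b]$ into at most $1+\eps^{-r}[F]_r^r+\eps^{-1}\|R\|_1$ intervals on which $[F]_r\le\eps$ and $\|R\|_1\le\eps$. On such an interval, with left endpoint $a'$, \eqref{eq:young} gives $[Y]_r\le2C_r\eps(|Y(a')|+2[Y]_r)$. For $\eps$ small, $|Y|$ therefore at most doubles on it.
\end{proof}

Decomposing intervals into dyadic ones shows that, for continuous $F$ on $[0,1]$,
\begin{equation}\label{eq:dyad}
[F]_2\le2\sum_{j\ge0}\Bigl(\sum_{I\ \rm dyadic,\ |I|=2^{-j}}|F(I)|^2\Bigr)^{1/2}.
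\end{equation}

Set $\mu_p(f,h)=\sup_{0<t\le h}\|f(\cdot+t)-f\|_p$, the norm being taken where the difference is defined, and $|f|_{s,p}=\sup_hh^{-s}\mu_p(f,h)$. For $f$ on $\Omega$, let $f_\La$ be the mollification at scale $1/\La$ of its even reflection, with a nonnegative kernel. The following facts are standard for $0<s<1$:
\begin{gather}
|f|_{s,p}+\bigl\|\bigl(2^{is}\mu_p(f,2^{-i})\bigr)_{i\ge1}\bigr\|_{\ell^p}\le C\|f\|_{W^{s,p}}\le C'\|f\|_p^{1-s}\|f\|_{W^{1,p}}^s,\label{eq:sob}\\
\|f_\La'\|_p+\La\|f-f_\La\|_p\le C\La^{1-s}|f|_{s,p},\label{eq:moll}\\
[f]_r\le C|f|_{s,p}\qquad\mbox{if }sp>1\mbox{ and }r>1/s.\label{eq:emb}
\end{gather}

The numbers $\la_n$, $\kappa_n$ and the integrals in \eqref{eq:V} depend continuously on $\om\in X_+$. Hence $(O_m)$ with given $m,T,C$, and the bound $\sup_hV_r(h)\le C$, define closed subsets of $X_+$. The exceptional sets in Theorem \ref{th:ae} are therefore Borel.

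\subsection{On the oscillatory Zygmund condition}

Here $K_h$ is either $1$ or $\log(1+1/h)$. Note that $V_r(h)=[F_h]_r^r$, where
$$
F_h(y):=\frac1h\int_{-\infty}^y\delta_h^2\sigma(t)\,e^{i\pi t/h}\,dt.
$$

\begin{lemma}\label{l:Z}
Condition \eqref{eq:Z} implies $V_1(h)\le CK_h$.
\end{lemma}

\begin{proof}
Extend $\om$ by $1$, and $y$ accordingly. Then \eqref{eq:Z} holds with the integral over $\R$. Let $\om_h$ be the convolution of $\om$ with an even nonnegative mollifier supported in $[-h,h]$. Then
$$
\|\om-\om_h\|_1\le ChK_h,\qquad\|\om_h'\|_\infty\le C/h,\qquad\|\om_h'\|_2^2\le C\|\om_h''\|_1\le CK_h/h.
$$
Define $\tau(y(x))=\frac14\log\om_h(x)$. We have $\tau'\circ y=\om_h'/(4\om_h\sqrt\om)$, so $\tau'=g_1+g_2$ with $g_1\circ y=\om_h'/(4\om_h^{3/2})$. The bounds above give $[g_1]_1\le CK_h/h$ and $\|g_2\|_1\le CK_h$. Hence
$$
\|\delta_h^2\sigma\|_1\le4\|\sigma-\tau\|_1+h^2[g_1]_1+2h\|g_2\|_1\le ChK_h.\qedhere
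$$
\end{proof}

\begin{lemma}\label{l:L2}
If $r\le2$ and $V_r(h)\le CK_h$ for all $h$, then $\mu_2(\sigma,h)^2\le C'hK_h$.
\end{lemma}

\begin{proof}
The increments $F_h(y+h)-F_h(y)$ are bounded by $4\|\sigma\|_\infty$. Summing their squares along $y+h\mathbb Z$ and integrating over $y\in[0,h]$, we get $\|F_h(\cdot+h)-F_h\|_2^2\le ChV_r(h)$. Up to the factor $e^{i\pi y/h}$, this increment is obtained from $\sigma$ by the Fourier multiplier $-4\sin^2(h\xi/2)\int_0^1e^{i(h\xi+\pi)t}dt$. Its modulus is bounded below for $-\pi\le h\xi\le-\pi/2$. Since $\sigma$ is real,
$$
\int_{\pi/2\le h|\xi|\le\pi}|\hat\sigma(\xi)|^2d\xi\le ChK_h.
$$
It remains to sum dyadically in $\mu_2(\sigma,h)^2\le C\int\min(1,h^2\xi^2)|\hat\sigma|^2d\xi$.
\end{proof}

\begin{lemma}\label{l:R}
Let $\om$ be continuous with $[\om]_r<\infty$ for some $r<2$, and let $R_\la(x)=\int_0^xe^{i\la y}\,d\om$. If $\sup_{\la\ge1}[R_\la]_r<\infty$, then $\sup_hV_r(h)<\infty$.
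\end{lemma}

\begin{proof}
Let $\widetilde R_\la(y)=\int_{-\infty}^ye^{i\la t}d\sigma(t)$. Apart from the two jumps at $0$ and $T_\om$, this is a reparametrization of $\int(4\om)^{-1}dR_\la$. So $[\widetilde R_\la]_r\le C$ by \eqref{eq:young}. For $\la=\pi/h$ we have $F_h(y)=h^{-1}\int_{-h}^h\sgn(t)\,e^{-i\la t}\widetilde R_\la(y+t)\,dt$, whence $[F_h]_r\le2[\widetilde R_\la]_r$.
\end{proof}

\section{Proof of the results}\label{s:proof}

\subsection{Sidewise energy estimates}

\begin{prop}\label{p:side}
Let $1\le r<2$, $\la>\pi$ and $h=\pi/(2\la)$. For all $x,x'\in[0,1]$,
$$
\log\|M(x,x';\la)\|\le C\left(1+V_r(h)+h^{-1}\mu_2(\sigma,h)^2\right),
$$
where $C$ depends only on $r,\om_*,\om^*$.
\end{prop}

\begin{proof}
In the variable $y$, system \eqref{eq:S} reads $v'=\la e^{-2\sigma}w$, $w'=-\la e^{2\sigma}v$. Let $\tau(y)$ be the mean of $\sigma$ on $[y-h,y+h]$, let $\rho=\sigma-\tau$ and $k=2\la=\pi/h$. For a real solution, $Y=e^{i\la y}(e^\tau v+ie^{-\tau}w)$ satisfies
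$$
Y'=(\tau'-i\la\sinh2\rho)\,e^{iky}\,\overline Y-i\la(\cosh2\rho-1)Y=Q\,\overline Y+R_0Y.
$$
Here $Q=(\tau'-ik\rho)e^{iky}$, and $R_0$ is a real-linear map with $|R_0|\le C\la\rho^2$.

Put $f=\sigma e^{iky}$. Then $Q=(\tau e^{iky})'-ikf$ and, because $e^{\pm ikh}=-1$, we have $-4f=e^{iky}\delta_h^2\sigma+\delta_h^2f$. Since $\frac{ik}4\int_{-h}^h\sgn(t)e^{ikt}dt=-1$, this gives
$$
Q=\frac{i\pi}4F_h'+G',\qquad G(y):=\frac{ik}4\int_{-h}^h\sgn(t)\,\bigl(\sigma(y+t)-\tau(y)\bigr)\,e^{ik(y+t)}\,dt.
$$
The functions $\rho$, $hQ$, $G$ and $hG'$ are bounded by $C$, and their $L^2$ norms are at most $C\mu_2(\sigma,h)$.

For $\zeta\in\mathbb C$ let $S(\zeta)$ be the real-linear map $Y\mapsto\zeta\overline Y$. The function $\widetilde Y=e^{-S(G)}Y$ is comparable to $Y$ in size and solves
$$
\widetilde Y'=\bigl(S(\tfrac{i\pi}4F_h)'+R\bigr)\widetilde Y,\qquad|R|\le C\bigl(|G||G'|+|G||Q|+\la\rho^2\bigr).
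$$
Thus $\|R\|_1\le Ch^{-1}\mu_2(\sigma,h)^2$, and Lemma \ref{l:young} concludes the proof.
\end{proof}

\subsection{Observability in the critical time}

The norm $\|M(x,x';\la)\|$ is even in $\la$. By Proposition \ref{p:side}, Lemma \ref{l:L2} and \eqref{eq:gron}, it is bounded in case (i) of Theorem \ref{th:osc}, and polynomially bounded in case (ii). That theorem, and the ``if'' part of Theorem \ref{th:crit}, therefore follow from the next statement.

\begin{prop}
If $M(0,x;\la)$ is bounded for $x\in[0,1]$ and $\la\in\R$, then \eqref{eq:two} holds for $T\ge2T_\om$. If $|B(\la)|\le C(1+|\la|)^k$ on $\R$ with $k\in\N$, the conclusions of Theorem \ref{th:osc}(ii) hold with $m=k+3$.
\end{prop}

\begin{proof}
Write $L=T_\om$, and translate the time interval to $]-T/2,T/2[$.

In the first case $|\phi|\sim1$ for real $\la$, so $\kappa_n\sim1$, and $|B'(\la_n)|\ge c$ by \eqref{eq:dz}. By \eqref{eq:PL} and Cauchy's formula, $B''$ is bounded on $\R$. Rolle's theorem then gives $\la_{n+1}-\la_n\ge c$. For such a sequence, Ingham's direct inequality states that $\int_I|\sum c_ne^{i\la_nt}|^2dt\le C(1+|I|)\sum|c_n|^2$ on every interval $I$. This is the upper bound in \eqref{eq:two}.

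For the lower bound consider the entire function
$$
P(z)=B(z)\sum_n\frac{\bar c_n}{B'(\la_n)(z-\la_n)}.
$$
It has exponential type at most $L$, and $P(\la_n)=\bar c_n$. On the line $\Im z=1$, $B$ is bounded and $(z-\la_n)^{-1}=-i\int_0^\infty e^{i(z-\la_n)t}dt$. Plancherel's theorem and the direct inequality give $\|P(\cdot+i)\|_2^2\le C\sum|c_n|^2$. By the Paley--Wiener theorem, $P(z)=\int_{-L}^L\theta(t)e^{izt}dt$ with $\|\theta\|_2^2\le C\sum|c_n|^2$. Now $\sum|c_n|^2=\int_{-L}^L\theta g$, and the Cauchy--Schwarz inequality gives the lower bound.

In the second case, \eqref{eq:gron} near $x=1$ gives $A(\la_n)^2\le C|\la_n|\kappa_n$ for $n\neq0$. Hence $\kappa_n\le C|\la_n|B'(\la_n)^2$ by \eqref{eq:dz}. By the maximum principle, the functions $B(z)/(z-\la_n)$ satisfy the bound in \eqref{eq:PL} uniformly in $n$. So they are the Fourier transforms of distributions supported in $[-L,L]$ and bounded in $H^{-k-1}(\R)$. Testing these on $g''$ gives
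$$
\la_n^2\,|c_nB'(\la_n)|\le C\|g\|_{H^{k+3}(-L,L)}.
$$
Thus $\kappa_n|c_n|^2\le C|\la_n|^{-3}\|g\|^2_{H^{k+3}(-L,L)}$, and we sum over $n$.

If $T>2L$, multiply $B(z)/(z-\la_n)$ by $\hat\chi(z-\la_n)$, where $\chi$ is a smooth function with integral $1$ and small support. We obtain the transforms of functions in $L^2(-T/2,T/2)$ with norm at most $C|\la_n|^k$. Testing them on $g^{(k+3)}$ concludes in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{th:ae}(i)}

From now on, $b\in\mathcal C_c^\infty(]0,1[)$ is a fixed nonnegative function, $b\not\equiv0$.

\paragraph{\emph{Step 1: the random perturbation.}}
The assumption $s>s_p$ means that $1-s<1/2$ and $1-s<(1-1/p)/(1+s)$. In particular $sp>1$. Fix $H\in\,]s,1[$ so close to $s$ that
\begin{equation}\label{eq:gamma}
\gamma:=\min\left\{\frac12,\ \frac{1-1/p}{1+H}\right\}>1-s.
\end{equation}
Let $\tilde b\in\mathcal C_c^\infty(]-1,2[)$ be nonnegative and equal to $1$ on $[0,1]$. With independent variables $\xi_{jk},\eta_{jk}$, uniform on $[0,1]$, set
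$$
W(x)=\sum_{j\ge1}2^{-jH}\sum_{0\le k<2^j}\Bigl(\xi_{jk}\,b(2^jx-k)+\eta_{jk}\,\tilde b(2^jx-k)\Bigr).
$$
This function stays in a bounded subset of $\mathcal C^{0,H}$, hence in a compact subset of $X$.

Let $\om=\om_0+W$ with $\om_0\in X$. The terms are nonnegative and the series converges uniformly, so $\om\in X_+$ if and only if the same is true for some partial sum. We condition on that partial sum and absorb it in $\om_0$. We may thus assume that $\om_0\in X_+$ and that the series starts at some $j_0$. Then \eqref{eq:hyp} holds with deterministic constants. Constants below may depend on $\om_0$ and $j_0$.

We shall use one elementary estimate. Suppose that $\om=\om_1+\zeta\om_2$ on an interval $I$, where $\om_2\ge0$ and $\zeta$ is uniform on $[0,1]$. The function $\zeta\mapsto\int_I\sqrt\om$ is concave, with derivative at least $c\int_I\om_2$. Van der Corput's first derivative test gives
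\begin{equation}\label{eq:vdc}
\Bigl|\E_\zeta\exp\Bigl(i\la\int_I\sqrt\om\Bigr)\Bigr|\le C\Bigl(\la\int_I\om_2\Bigr)^{-1}.
\end{equation}

For large $\La$, let $\ell=2^{-J}$ be the smallest dyadic length with $\La\ell^{1+H}\ge C_1$, where $C_1$ is a large constant. Write $W=W^\flat+W^\sharp$, where $W^\flat$ contains the levels $j\le J$.

\paragraph{\emph{Step 2: moments of oscillatory integrals.}}
In this step $W^\sharp$ is frozen. We claim that, for deterministic $f\in L^p$, $\la\in[\La,2\La]$ and $N\ge1$,
\begin{equation}\label{eq:mom}
\Bigl\|\int_0^1f\,e^{i\la y}\,dx\Bigr\|_{L^{2N}(\PP)}\le C_N\,\La^{-\gamma}\log\La\;\|f\|_p.
\end{equation}
Let $I_k=[k\ell,(k+1)\ell]$ and
$$
a_k=\int_{I_k}f(x)\,e^{i\la(y(x)-y(k\ell))}dx,\qquad e_k=\exp\Bigl(i\la\int_{I_k}\sqrt\om\Bigr),\qquad P_k=\prod_{l<k}e_l.
$$
The integral in \eqref{eq:mom} equals $\sum P_ka_k$.

First we average only over the variables $\xi_{Jk}$, and denote this by $\E_\xi$. The pair $(a_k,e_k)$ depends only on $\xi_{Jk}$, and $|\E_\xi e_k|\le1/2$ by \eqref{eq:vdc} and the choice of $C_1$. Define $\beta_{2^J}=0$ and $\beta_k=\E_\xi a_k+\beta_{k+1}\E_\xi e_k$. Then $\|\beta\|_{\ell^2}\le2\,\E_\xi\|a\|_{\ell^2}$, and
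$$
\sum_kP_ka_k=\beta_0+\sum_kP_k\,(a_k+e_k\beta_{k+1}-\beta_k).
$$
The last sum is a sum of martingale differences. By the inequalities of Burkholder and Jensen, the left-hand side of \eqref{eq:mom} is at most $C_N\bigl\|\,\|a\|_{\ell^2}\bigr\|_{L^{2N}(\PP)}$. If $p\le2$ we are done, because $\|a\|_{\ell^2}\le\|a\|_{\ell^p}\le\ell^{1-1/p}\|f\|_p$.

If $p>2$ we use the variables $\eta$. Fix $k_1,\dots,k_{N-1}$ and $k$, put $k_0=0$, and let $d=\min_{0\le l<N}|k-k_l|$. If $d\ge3$, choose $j\in[j_0,J]$ with $2^{-j}\sim d\ell$ and $2^{1-j}\le(d-1)\ell$. One of the bumps $\tilde b(2^j\cdot-k')$ equals $1$ on $I_k$ and vanishes on all the $I_{k_l}$. Its coefficient $\eta$ does not affect the $a_{k_l}$. By \eqref{eq:vdc} and Schur's test,
\begin{align*}
\E_\eta|a_k|^2&\le\iint_{I_k^2}|f(x)f(x')|\min\Bigl\{1,\frac{C}{\La2^{-jH}|x-x'|}\Bigr\}dx\,dx'\\
&\le C\,\ell\,(1+d)^{-H}\log\La\;\|f\|^2_{L^2(I_k)}.
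\end{align*}
For $d\le2$ the last bound holds without averaging. By H\"older's inequality, the sum of these bounds over $k$ is at most
$$
C_N\,\ell\log\La\;\bigl\|(1+|x|/\ell)^{-H}\bigr\|_{L^{(p/2)'}(-1,1)}\|f\|_p^2\le C_N\,(\ell^{1+H}+\ell^{2-2/p})\log^2\!\La\;\|f\|_p^2.
$$
Therefore $\E\|a\|_{\ell^2}^{2N}\le C_N\La^{-2\gamma}\log^2\!\La\,\|f\|_p^2\;\E\|a\|_{\ell^2}^{2N-2}$, and \eqref{eq:mom} follows by induction on $N$.

\paragraph{\emph{Step 3: variation bounds, uniformly in the frequency.}}
Let $F^f_\la(x)=\int_0^xfe^{i\la y}$. We estimate the terms in \eqref{eq:dyad}. For each $j$, apply \eqref{eq:mom} to $f\sum_{|I|=2^{-j}}\pm\mathbf 1_I$ and average over the signs. This shows that the $j$-th term satisfies the bound \eqref{eq:mom}. The same term is also at most $2^{-j(1-1/\min(p,2))}\|f\|_p$, which we use for $j\ge C\log\La$. Hence
$$
\bigl\|\,[F_\la^f]_2\bigr\|_{L^{2N}(\PP)}\le C_N\La^{-\gamma}\log^2\!\La\;\|f\|_p.
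$$

Write $\om_0+W^\sharp=\tau+\rho$ with $\tau=(\om_0+W^\sharp)_\La$. The two functions $f=\tau'$ and $f=\La\rho$ do not depend on the levels $j\le J$, and $\|f\|_p\le C\La^{1-s}$ by \eqref{eq:moll}. Fix $0<\delta<\gamma-(1-s)$. Apply Markov's inequality, with $N$ large, at the points of a $\La^{-2}$-net of $[\La,2\La]$, and note that $[F^f_\la-F^f_{\la'}]_1\le C|\la-\la'|\,\|f\|_1$. By the Borel--Cantelli lemma, almost surely, for all large dyadic $\La$, both choices of $f$ and all $\la\in[\La,2\La]$, we have $[F_\la^f]_2\le C\La^{-\delta}$.

Choose $r<2$ with $r>\max\{1/s,3/2\}$ and $2-r\le2\delta(r-1)$. Since $[F^f_\la]_1\le C\La$,
\begin{equation}\label{eq:Fr}
[F_\la^f]_r^r\le[F_\la^f]_1^{2-r}\,[F_\la^f]_2^{2(r-1)}\le C.
\end{equation}

\paragraph{\emph{Step 4: conclusion.}}
By \eqref{eq:emb}, $[\om]_r\le C$. By Lemma \ref{l:R} it suffices to bound $[R_\la]_r$. For bounded $\la$ this follows from \eqref{eq:young}. For large $\la\in[\La,2\La]$ we split $\om=\tau+\rho+W^\flat$.

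The contribution of $\tau$ is bounded by \eqref{eq:Fr}. That of $\rho$ is, up to a constant,
$$
\rho\,e^{i\la y}-\frac{i\la}\La\int\sqrt\om\;dF_\la^{\La\rho}.
$$
The second term is controlled by \eqref{eq:young} and \eqref{eq:Fr}. The first is controlled by \eqref{eq:emb}, because $\mu_p(\rho e^{i\la y},t)\le Ct^s+C\min(1,\La t)\La^{-s}\le Ct^s$.

For the last contribution let $U=(W^\flat)'$ and $\nu=(\om^{-1/2})_\La$. As $H>1/2$, we have $\|U\|_\infty\le C\ell^{H-1}\le C\La^{1/3}$ and $\|U'\|_\infty\le C\ell^{H-2}\le C\La$. Write
$$
Ue^{i\la y}=\Bigl(\frac{U\nu e^{i\la y}}{i\la}\Bigr)'-\frac{(U\nu)'}{i\la}\,e^{i\la y}+U(1-\nu\sqrt\om)\,e^{i\la y}.
$$
By \eqref{eq:moll}, the last two terms have $L^1$ norm at most $C(1+\La^{1/3-s})\le C$. The function in parentheses has supremum $O(\La^{-2/3})$ and total variation $O(\La^{1/3})$, so its $r$-variation is bounded for $r\ge3/2$. This completes the proof.\qed

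\section{Sharpness of the results}\label{s:sharp}

\subsection{End of the proof of Theorem \ref{th:crit}}

Let $\Im z\ge1$, and let $\F$ be the flux of $\phi(\cdot,z)$, so that $\F(0)=0$. From \eqref{eq:flux} and \eqref{eq:gron} we get
$$
\F(1/|z|)\ge c/|z|,\qquad\F(1)\ge c\,|z|^{-1}e^{2T_\om\Im z},\qquad\F(1)\ge c\,|z|^{-1}|A|^2.
$$
Since $\F(1)\le|A||B|$, the last inequality gives $|A|\le C|z||B|$. Hence
\begin{equation}\label{eq:low}
\F(1)\le C|z|\,|B(z)|^2,\qquad|B(z)|\ge c\,|z|^{-1}e^{T_\om|\Im z|}.
\end{equation}
By conjugation, the second bound also holds for $\Im z\le-1$.

Suppose that $(O_m)$ holds with $T\le2T_\om$. By \eqref{eq:modes} and the Hahn--Banach theorem, the map $g\mapsto c_1$ extends to a bounded functional $\theta$ on $H^m(-T/2,T/2)$. The entire function $F(z)=\theta(e^{izt})$ equals $1$ at $\la_1$ and vanishes at $\la_n$ for $n\ne0,1$. Moreover $|F(z)|\le C(1+|z|)^me^{T|\Im z|/2}$.

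The zeros of $B$ are simple by \eqref{eq:dz}, so $G=z(z-\la_1)F/B$ is entire and not identically zero. It has exponential type, being an entire quotient of two functions of exponential type. By \eqref{eq:low},
$$
|G(z)|\le C|z|^{m+3}e^{(T/2-T_\om)|\Im z|}\qquad\mbox{for }|\Im z|\ge1.
$$
The Phragm\'en--Lindel\"of principle in the remaining strip shows that $G$ is a polynomial. If $T<2T_\om$, it tends to $0$ along the imaginary axis, which is impossible. If $T=2T_\om$, then $B=z(z-\la_1)F/G$ has polynomial growth on $\R$.

Now assume that $B$ has polynomial growth, and take $z=i\tau$ with $\tau=1/h$. For the solution $\phi$ we have $(1/q)'=\tau(1-\om/q^2)$ and $(1/q)(0)=0$, so $q\sim1$ on $[h,1]$. By \eqref{eq:low} and \eqref{eq:PL}, $\log(\F(1)/\F(h))\le2\tau T_\om+C\log\tau$. Integrating \eqref{eq:ric} gives
$$
\int_h^1(q-\sqrt\om)^2dx\le Ch\log(1/h).
$$
Also $h|q'|\le C|q-\sqrt\om|$. Writing $\sqrt\om=q+(\sqrt\om-q)$ on $[h,1]$, we obtain \eqref{eq:nec}.\qed

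\subsection{Preparatory results for Theorem \ref{th:ae}(ii) and (iii)}

We shall find frequencies at which $\psi$ is much smaller to the left of some interval than to its right. The first lemma shows that this prevents observability. For $1/4\le x_0<x_1\le1$ define
$$
\Theta(\la)=\int_0^{x_0}\log\bigl(\|M(0,x;\la)\|\,\|M(x_0,x;\la)\|\bigr)dx+\int_{x_1}^1\log\|M(x_1,x;\la)\|\,dx
$$
and $\Theta_R(\la)=\sup_{|\la'-\la|\le R}\Theta(\la')$. These quantities do not involve the values of $\om$ on $[x_0,x_1]$.

\begin{lemma}\label{l:test}
Assume $(O_m)$ and let $\la\ge8$. Then
\begin{equation}\label{eq:testa}
|\psi(x_0,\la)|\ge c\,\la^{-m-2}\,|\psi(x_1,\la)|.
\end{equation}
If $m=0$ and $x_1\le3/4$, then also
\begin{equation}\label{eq:testb}
|\psi(x_0,\la)|\ge c\,e^{-20\,\Theta_1(\la)}\,|\psi(x_1,\la)|.
\end{equation}
Here $c>0$ depends only on $\om_*,\om^*,m,T$ and the constant in $(O_m)$.
\end{lemma}

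\begin{proof}
For $\la_n\ge2$ let $d_n=\min\{1,\min_{k\ne n}|\la_k-\la_n|\}$. Apply $(O_m)$ to $g=e^{i\la_nt}$ if $d_n=1$, and otherwise to $g=e^{i\la_nt}-e^{i\la_kt}$, with $\la_k$ the nearest eigenvalue. We get $\kappa_n\le C\la_n^{2m}d_n^2$.

Let $\chi$ be Lipschitz, equal to $0$ on $[0,1/8]$ and to $1$ on $[x_0,1]$. Then $f=\chi\psi(\cdot,\la)$ is in the domain of $\D$, and
$$
\delta:=\|(\D-\la)f\|/\|f\|\le C\,\|\chi'\psi\|_2/\|\chi\psi\|_2.
$$
Suppose $\delta\le1$. The eigenvalue $\la_n$ closest to $\la$ satisfies $|\la_n-\la|\le1$, and all others are at distance at least $d_n/2$ from $\la$. So the sine of the angle between $f$ and $\phi(\cdot,\la_n)$ is at most $2\delta/d_n$. As $f$ vanishes on $[0,1/8]$, it follows that $\int_0^{1/8}|\phi(x,\la_n)|^2dx\le C\kappa_n\delta^2/d_n^2\le C\la^{2m}\delta^2$. In all cases, therefore,
\begin{equation}\label{eq:quasi}
\delta\ge c\,\la^{-m}\min\Bigl\{1,\inf_{|\la'-\la|\le1}\|\phi(\cdot,\la')\|_{L^2(0,1/8)}\Bigr\}.
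\end{equation}

By \eqref{eq:gron}, the infimum is at least $c\la^{-1/2}$. If $\chi$ rises linearly from $0$ to $1$ on $[x_0-1/\la,x_0]$, then \eqref{eq:gron} also gives $\delta\le C\la|\psi(x_0)|/|\psi(x_1)|$. This proves \eqref{eq:testa}.

By Jensen's inequality, the infimum in \eqref{eq:quasi} is also at least $ce^{-8\Theta_1}$, and for $x_1\le3/4$
\begin{equation}\label{eq:jensen}
\int_{x_1}^1|\psi|^2\ge c\,e^{-8\Theta}|\psi(x_1)|^2,\qquad\int_{1/8}^{x_0}|\psi|^{-2}\ge c\,e^{-16\Theta}|\psi(x_0)|^{-2}.
\end{equation}
Take $\chi'$ proportional to $|\psi|^{-2}$ on $[1/8,x_0]$. Then $\|\chi'\psi\|_2^2=(\int_{1/8}^{x_0}|\psi|^{-2})^{-1}$, and \eqref{eq:testb} follows.
\end{proof}

The second lemma bounds $\Theta$ for most frequencies.

\begin{lemma}\label{l:trace}
Let $0<s<1$, $1\le R\le\La$ and $x,x'\in[0,1]$. With constants depending only on $s,\om_*,\om^*$,
$$
\frac1\La\int_0^\La\ \sup_{|\la'-\la|\le R}\bigl(\log\|M(x,x';\la')\|-C_0\bigr)_+\,d\la\le C\,R\,\La^{1-2s}\,|\om|_{s,2}^2.
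$$
Consequently the same bound holds for the mean of $(\Theta_R-2C_0)_+$ over $[0,\La]$.
\end{lemma}

\begin{proof}
Assume $x<x'$ and put $L=y(x')-y(x)$, $n=(\sqrt\om)_\La$. Let $q'=\La(\om-q^2)$ with $q(x)=n(x)$. Then $\sqrt{\om_*}\le q\le\sqrt{\om^*}$ on $[x,x']$, and
$$
(q-n)'=-\La(q+n)(q-n)+\La(\om-n^2)-n'.
$$
Together with \eqref{eq:moll}, this gives $\|q-\sqrt\om\|_{L^2(x,x')}\le C\La^{-s}|\om|_{s,2}$.

Let $(v,w)$ solve \eqref{eq:S} with value $(q^{-1/2},-iq^{1/2})$ at $x$, and set $a_\pm(z)=\frac12(q^{1/2}v\pm iq^{-1/2}w)(x')$. The flux equals $1$ at $x$ and $|a_+|^2-|a_-|^2$ at $x'$. By \eqref{eq:flux}, the function $U(z)=\log|a_+(z)|-L\Im z$ is nonnegative and harmonic in the upper half-plane. At $z=i\La$ we have $iw/v=q$ and $a_-=0$, so \eqref{eq:ric} gives $U(i\La)\le C\La^{1-2s}|\om|^2_{s,2}$.

Let $a_\pm^*$ be defined in the same way from the conjugate initial value. For $|\zeta|<1$, the first solution plus $\zeta$ times the second has flux $1-|\zeta|^2>0$ at $x$. Hence $|a_++\zeta a_+^*|>|a_-+\zeta a_-^*|$ for $\Im z\ge0$. This forces $|a_-|,|a_+^*|\le|a_+|$ and $|a_-^*|\le3|a_+|$, so that $\|M(x,x';z)\|\le C|a_+(z)|$.

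The function $\log\|M\|$ is subharmonic in $\mathbb C$ and invariant under conjugation. Averaging over unit discs, we see that the integrand in the statement is at most $C\int_0^1\int_{\la-R-1}^{\la+R+1}U(t+i\eta)\,dt\,d\eta$. Finally, the Poisson representation and Harnack's inequality give $\int_{-3\La}^{3\La}U(t+i\eta)\,dt\le C\La\,U(i\La)$ for $0\le\eta\le1$.
\end{proof}

The third lemma concerns random perturbations at the scale of the wavelength. Fix $b_0,b_1,b_2\in\mathcal C_c^\infty(]0,1[)$ with $\int b_i(t)\,t^ldt=\delta_{il}$ for $0\le i,l\le2$. A \emph{random cell} of amplitude $a$ on $I=[x_I,x_I+\ell]$ is the function $a\sum_i\xi_i\,b_i((x-x_I)/\ell)$, with $\xi$ uniform on $[-1,1]^3$. We equip $SL_2(\R)$ with Haar measure and a right-invariant Riemannian metric. The ball of radius $R$ around the identity is denoted by $\mathcal B_R$.

\begin{lemma}\label{l:cell}
For every $A_0$ there are $\mu_0,C>0$ with the following property. Let $\om$ be the sum of a fixed real function bounded by $A_0$ and a random cell of amplitude $a\le1$ on $I$, and let $\mu_0/2\le\la\ell\le\mu_0$. Then $g=M(x_I+\ell,x_I;\la)$ has norm at most $C$ and a density at most $Ca^{-3}$. Moreover, if $\varpi$ is a unitary representation of $SL_2(\R)$ and $P=\E\,\varpi(g)$, then
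\begin{equation}\label{eq:defect}
\|\varpi(h)Pf-Pf\|\le C\,\frac Ra\,\bigl(\|f\|^2-\|Pf\|^2\bigr)^{1/2}\qquad(h\in\mathcal B_R,\ a\le R\le1).
\end{equation}
\end{lemma}

\begin{proof}
Rescaling $I$ to $[0,1]$ gives the equation $\ddot v+(Q+\sum\zeta_ib_i)v=0$, with $\|Q\|_\infty\le\mu_0^2A_0$ and $\zeta=(\la\ell)^2a\,\xi$. Its transfer matrix $g_Q(\zeta)$, acting on $(v,\dot v)$, is analytic in $(Q,\zeta)\in L^\infty\times\R^3$. At the origin,
$$
g_Q^{-1}\d_{\zeta_i}g_Q=\int_0^1b_i(t)\begin{pmatrix}t&t^2\\-1&-t\end{pmatrix}dt,
$$
and these three matrices form a basis of $\mathfrak{sl}_2(\R)$. For $\mu_0$ small, $g_Q$ is therefore a diffeomorphism on $[-\mu_0^2,\mu_0^2]^3$, with bounds independent of $Q$. The matrix $g$ is conjugate to $g_Q(\zeta)^{-1}$ by ${\rm diag}(1,\la\ell)$. So its density is at most $Ca^{-3}$, and at least $ca^{-3}$ on a set $\mathcal B_{2ca}\,g^0$.

Let $\Delta=\|f\|^2-\|Pf\|^2=\E\|\varpi(g)f-Pf\|^2$. For $h\in\mathcal B_{ca}$, the laws of $g$ and $hg$ dominate a common measure of mass at least $c$. With respect to this measure, both $\|\varpi(\cdot)f-Pf\|^2$ and $\|\varpi(\cdot)f-\varpi(h)Pf\|^2$ have integral at most $\Delta$. Hence $\|\varpi(h)Pf-Pf\|\le C\sqrt\Delta$. An element of $\mathcal B_R$ is a product of at most $CR/a$ such elements $h$.
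\end{proof}

\subsection{Infinite loss for $s<1/2$}

Fix $s<H<1/2$. Let $W$ be the sum, over $j\ge1$, of independent random cells of amplitude $2^{-jH}$ on the dyadic intervals of length $2^{-j}$. It takes values in a compact subset of $X$. Let $\om=\om_0+W$.

Consider $\varpi(g)f=f\circ g^{-1}$ on $L^2(\R^2)$. There is $c>0$ such that $\sup_{h\in\mathcal B_1}\|\varpi(h)f-f\|\ge c\|f\|$ for all $f$. Otherwise, the images on the projective line of suitable probability measures $|f|^2dx$ would accumulate at a probability measure invariant under $SL_2(\R)$, and there is none. By \eqref{eq:defect}, $\|P\|\le1-ca^2$.

For large $\la$ choose $j$ with $\mu_0/2\le\la2^{-j}\le\mu_0$, freeze the other levels, and put $a=2^{-jH}$. The vector $\psi(1/2,\la)$ is the image of $(0,1)$ under $2^{j-1}$ independent matrices as in Lemma \ref{l:cell}. After the first one, the image has a density on $\R^2$ with $L^2$ norm at most $Ca^{-3/2}$. Each further matrix acts on the density by the corresponding operator $P$. Hence
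$$
\PP\bigl(|\psi(1/2,\la)|\le\la\bigr)\le C\la^2\exp(-c\la^{1-2H}).
$$
By Fubini's theorem, almost surely every power of $\la$ is integrable on the set $\{\la\ge1:|\psi(1/2,\la)|\le\la\}$. If in addition $\om\in X_+$ satisfies some $(O_m)$, then \eqref{eq:testa} with $x_0=1/2$ and $x_1=1$ gives
\begin{equation}\label{eq:finite}
\int_\R|\psi(1/2,\la)|^{-2}d\la<\infty.
\end{equation}

We show that \eqref{eq:finite} is impossible. Let $(v,w)$ solve \eqref{eq:S} with value $(1,-i)$ at $1/2$, and let $Q(z)=(iw/v)(1)$. By \eqref{eq:flux}, $\Re Q=\F(1)/|v(1)|^2$ is positive and harmonic in the upper half-plane, and continuous up to $\R$. For real $\la$ we have $\F=1$, and the constancy of the Wronskian gives $|v(1)|=|\psi(1/2,\la)|$. By \eqref{eq:ric}, $Q(i\tau)\sim1$ for all $\tau>0$. So the Poisson representation of $\Re Q$ has no linear term, and
$$
c\le Q(i\tau)=\frac1\pi\int_\R\frac{\tau}{\la^2+\tau^2}\,|\psi(1/2,\la)|^{-2}d\la.
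$$
Letting $\tau\to\infty$ contradicts \eqref{eq:finite}. This proves Theorem \ref{th:ae}(iii) for $s<1/2$.

\subsection{The remaining cases}

Three cases are left:
$$
{\rm(a)}\ s^2p<1;\qquad{\rm(b)}\ s^2p=1\mbox{ and }p<4;\qquad{\rm(c)}\ s=1/2\mbox{ and }p\ge4.
$$

\begin{prop}\label{p:block}
Let $j\ge1$. Put $m=j$ in case {\rm(a)}, and $m=0$ in cases {\rm(b)} and {\rm(c)}. There is a random function $W_j$, with values in a compact subset of $\{\|f\|_X\le2^{-j}\}$, with the following property. If $\om_1\ge1/j$ and $\|\om_1\|_X\le j$, the probability that $\om=\om_1+W_j$ satisfies $(O_m)$ with $T=C=j$ is at most $1/j$.
\end{prop}

This completes the proof of Theorem \ref{th:ae}. Indeed, take the $W_j$ independent and $W=\sum W_j$. Consider the event that $\om_0+W\ge2/j$ and that $\om_0+W$ satisfies the $j$-th estimate in the proposition. Conditioning on the other terms shows that its probability is at most $1/j$ for large $j$. These events increase with $j$, so their union has probability zero.

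In the proof of the proposition, constants may depend on $j$, and all limits are uniform in $\om_1$.

\subsubsection{Proof in cases (a) and (b)}

\paragraph{\emph{Step 1: a short periodic perturbation.}}
Given $\ell,\beta,K>0$, put $\eps=\beta\ell^s$ and $\La=K/(\eps\ell)$. Let $x_0$ and $k$ be independent and uniform on $[1/4,1/2]$ and $[\La,2\La]$ respectively. Let $x_1=x_0+\ell$, $I=[x_0,x_1]$ and
$$
W_j(x)=\eps\,b\bigl((x-x_0)/\ell\bigr)\sin(2kx).
$$
Write $\om_1=n^2+\rho$ on $I$, where the constant $n^2$ is the mean of $\om_1$ on $I$. When $\La\ell\ge1$, \eqref{eq:sob} and Fubini's theorem give
$$
\|W_j\|_X\le C\bigl(\eps+\beta^{1-s}K^s\ell^{1/p-s^2}\bigr),\qquad\E_{x_0}\La\|\rho\|_{L^1(I)}\le C\,\frac K\beta\,\ell^{-s}\mu_p(\om_1,\ell).
$$

In case (a) take $K=\ell^{-\delta}$ and $\beta=\ell^{-2\delta}$, with $0<3\delta<\min\{s,1/p-s^2\}$, and let $\ell\to0$. In case (b) fix $K$ large and then $\beta$ small. Take $\ell=2^{-i}$ with $i$ uniform on $\{N,\dots,2N\}$, and let $N\to\infty$. By \eqref{eq:sob}, $\E\,\ell^{-s}\mu_p(\om_1,\ell)\le CN^{-1/p}$.

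In both cases, eventually $\|W_j\|_X\le2^{-j}$. Moreover $\La\ell\to\infty$, $\eps(1+K)\to0$, and $\La\|\rho\|_{L^1(I)}\to0$ in probability.

\paragraph{\emph{Step 2: a growing solution.}}
Let $\la_0=k/n$ and $|\la-\la_0|\le\delta_0/\ell$, where $\delta_0$ is a small constant. For a real solution of \eqref{eq:S} on $I$, the function $Y=e^{ikx}(n^{1/2}v+in^{-1/2}w)$ satisfies
$$
Y'=i(k-\la n)Y-\frac{i\la(\om-n^2)}{2n}\bigl(Y+e^{2ikx}\,\overline Y\bigr).
$$
Let $\Gamma=\la\eps\,b((x-x_0)/\ell)/(4n)$, so that $\Gamma\ge0$ and $\int_I\Gamma\sim K$. The contribution of $W_j$ to the right-hand side is
$$
\Gamma\,\overline Y-\Gamma\bigl(2i\sin(2kx)\,Y+e^{4ikx}\,\overline Y\bigr).
$$
We remove the oscillating terms by setting
$$
\widetilde Y=Y+\Gamma\Bigl(-\frac{i\cos(2kx)}{k}\,Y+\frac{e^{4ikx}}{4ik}\,\overline Y\Bigr).
$$
Then $\widetilde Y=Y+O(\eps|Y|)$, with $\widetilde Y=Y$ at the endpoints of $I$. We obtain $\widetilde Y'=\Gamma\,\overline{\widetilde Y}+R\widetilde Y$, where
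$$
\|R\|_{L^1(I)}\le C\bigl(\eps+\eps K+\La\|\rho\|_{L^1(I)}+\delta_0\bigr).
$$
With probability tending to $1$, this is at most $1/2$.

Take the solution with $Y(x_0)=1$, and let $\alpha=\arg\widetilde Y$. Then $|\alpha'+\Gamma\sin2\alpha|\le|R|$, so $|\alpha|\le1/2$ on $I$. Also $(\log|\widetilde Y|)'\ge\Gamma\cos2\alpha-|R|$, so $|Y(x_1)|\ge ce^{cK}$. The value of this solution at $x_1$ depends continuously on $\la$ and stays in a fixed open half-plane.

Suppose now that $\psi(x_1,\la)$ makes a full turn as $\la$ runs through some interval $J\subset\{|\la-\la_0|\le\delta_0/\ell\}$. Then $\psi$ is proportional to the growing solution for some $\la\in J$, and for this $\la$
\begin{equation}\label{eq:barrier}
|\psi(x_0,\la)|\le Ce^{-cK}|\psi(x_1,\la)|.
\end{equation}

\paragraph{\emph{Step 3: lack of observability.}}
In case (a), apply \eqref{eq:wkb} with the function $(\sqrt\om)_\La$. By \eqref{eq:moll}, the argument of $\psi(x_1,\la)$ equals $\la(T_\om-y(x_1))+O(\La^{1-s})$. Since $\La^{1-s}\le\ell^{s^2-1}=o(1/\ell)$, there is a full turn on $\{|\la-\la_0|\le\delta_0/\ell\}$. As $K$ is a positive power of $\La$, \eqref{eq:barrier} contradicts \eqref{eq:testa} for small $\ell$.

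In case (b), $|\om_1|_{s',2}\le C$ with $s'=\min\{s,sp/2\}>1/2$, because $\om_1$ is bounded. The function $\Theta$ does not depend on $k$, and $\la_0$ is uniform on an interval of length comparable to $\La$. By Lemma \ref{l:trace}, for each fixed $R$ we have $\Theta_{R+1}(\la_0)\le2C_0+1$ with probability tending to $1$. On this event, \eqref{eq:dz} and \eqref{eq:jensen} give
$$
\d_\la\arg\psi(x_1,\la)\ge c\,|\psi(x_1,\la)|^{-2}\int_{x_1}^1|\psi|^2\ge c_1\qquad\mbox{for }|\la-\la_0|\le R,
$$
where $c_1>0$ is independent of $R$ and $K$. Taking $R=2\pi/c_1$, we obtain \eqref{eq:barrier} at a frequency with $\Theta_1(\la)\le2C_0+1$. This contradicts \eqref{eq:testb} if $K$ was chosen large enough.\qed

\subsubsection{Proof in case (c)}

We use many weakly reflecting blocks separated by random phase shifts. At some frequency their reflections add up.

\paragraph{\emph{Step 1: the perturbation.}}
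We fix a large integer $d$ and then let $\La\to\infty$. Since $p>2$, there is $\vartheta$ with $(2-2/p)^{-1}<\vartheta<(3/2-1/p)^{-1}$. Set $\ell=\La^{-\vartheta}$ and $t_i=\frac14+\frac i{4d}$. For $1\le i\le d$ let $J_i=[t_{i-1},t_i-\ell]$ and $S_i=[t_i-\ell,t_i]$. The function $W_j$ is the sum of two independent parts.
\begin{itemize}
\item Inside each $J_i$ we put $N\sim\La/d$ adjacent independent random cells, of length $\mu_0/(2\La)$ and amplitude $a=c_2\La^{-1/2}$. By \eqref{eq:sob}, this part has norm at most $2^{-j-1}$ if $c_2$ is small, independently of $d$.
\item On each $S_i$ we put $\eta_i\,(\La\ell)^{-1}\log\La\;b((t_i-x)/\ell)$, with independent $\eta_i$ uniform on $[0,1]$. This part has norm at most $Cd\,\La^{-1}\ell^{1/p-3/2}\log\La\to0$.
\end{itemize}
We describe real solutions by $Z=\om^{1/4}v+i\om^{-1/4}w$, and take $\la\in[\La,2\La]$. Let $M_i(\la)\in SL_2(\R)$ be the transfer matrix across $J_i$, from right to left, in this coordinate. It does not depend on $\eta$.

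Let $\tau_i=\int_{S_i}\sqrt\om$. Crossing $S_i$ from right to left multiplies $Z$ by $e^{i\la\tau_i}(1+o(1))$. Indeed, $(\sqrt\om)_\La-\sqrt\om\to0$ uniformly because $sp>1$, and the error in \eqref{eq:wkb} has integral $O(\La^{1/2}\ell^{1-1/p})=o(1)$ over $S_i$.

\paragraph{\emph{Step 2: most blocks reflect.}}
We claim that, for each $i$ and $\la$,
\begin{equation}\label{eq:anti}
\PP\bigl(\log\|M_i(\la)\|\le d^{-0.9}\bigr)\le Cd^{-0.06}.
\end{equation}
The argument is of Nash type. Let $\varpi$ be the left regular representation on $L^2(SL_2(\R))$. For small $\rho$, the set $A_\rho=\{g:\log\|g\|\le\rho\}$ has measure comparable to $\rho^2$. Let $f$ be its indicator function.

Write $M_i=D_1g_N\cdots g_1D_0$, where $D_0,D_1$ are deterministic and the $g_l$ come from the cells. Put $f_0=\varpi(D_0)f$ and $f_l=\E\,\varpi(g_l)f_{l-1}$. If $M_i\in A_\rho$, then $\varpi(M_i)f$ is supported in $A_{2\rho}$. Integrating $\E\,\varpi(M_i)f=\varpi(D_1)f_N$ over $A_{2\rho}$ gives
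$$
\PP(M_i\in A_\rho)\le C\,\|f_N\|_2/\|f\|_2.
$$
The norms $\|f_l\|_2$ are nonincreasing, so $\|f_{l-1}\|_2^2-\|f_l\|_2^2\le\|f\|_2^2/N$ for some $l$. For this $l$, average \eqref{eq:defect} over $h\in\mathcal B_R$. By Young's convolution inequality, the mean of $\varpi(h)f_l$ has $L^2$ norm at most $CR^{-3/2}\|f_l\|_1\le CR^{-3/2}\rho\|f\|_2$. Since $a\sqrt N\sim d^{-1/2}$,
$$
\|f_N\|_2\le\|f_l\|_2\le C\bigl(R\,d^{1/2}+\rho R^{-3/2}\bigr)\|f\|_2.
$$
The choice $\rho=d^{-0.9}$, $R=d^{-0.56}$ proves \eqref{eq:anti}.

Take $x_0=1/4$ and $x_1=1/2$ in the definition of $\Theta$. With a large constant $C_2$ independent of $d$, let
$$
\Sigma=\Bigl\{\la\in[\La,2\La]:\ \Theta_1(\la)\le C_2,\quad\tfrac12d^{0.1}\le\sum_i\log\|M_i(\la)\|\le C_2d\Bigr\}.
$$
By Lemma \ref{l:trace} with $s=1/2$, the two upper bounds fail on a set of measure at most $\La/4$. By \eqref{eq:anti} and Markov's inequality, with probability at least $1-Cd^{-0.06}$ the lower bound also fails on a set of measure at most $\La/4$. We freeze the cells in such a configuration. Then $|\Sigma|\ge\La/2$, and $\Sigma$ does not depend on $\eta$.

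\paragraph{\emph{Step 3: alignment of the phases.}}
For $\la\in\Sigma$, start from $\psi(1/2,\la)$ and move to the left. Choose angles $\theta_d(\la),\dots,\theta_1(\la)$, measurable in $\la$, such that rotating by $\theta_i$ across $S_i$ brings the vector to the most contracted direction of $M_i$. With these exact rotations, $|Z|$ would be multiplied by $\prod\|M_i\|^{-1}\le\exp(-d^{0.1}/2)$.

The $M_i$ are bounded in terms of $d$. So there is a neighbourhood $\mathcal U$ of $0$ in $(\R/2\pi\mathbb Z)^d$, depending only on $d$ and $j$, such that for large $\La$
\begin{equation}\label{eq:align}
\la\in\Sigma,\quad\la\tau-\theta(\la)\in\mathcal U\quad\Longrightarrow\quad|\psi(1/4,\la)|\le C\exp(-d^{0.1}/2)\,|\psi(1/2,\la)|.
\end{equation}
Let $G$ be a smooth function with mean $1$, supported in $\mathcal U$. Then
$$
\int_\Sigma G(\la\tau-\theta(\la))\,d\la=|\Sigma|+\sum_{k\in\mathbb Z^d\setminus\{0\}}\hat G(k)\int_\Sigma e^{-ik\cdot\theta(\la)}\,e^{i\la\,k\cdot\tau}\,d\la.
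$$
The $\tau_i$ are independent, and $\d\tau_i/\d\eta_i\ge c\La^{-1}\log\La$. Hence $k\cdot\tau$ has a density bounded by $C\La/\log\La$, uniformly in $k\ne0$. By Plancherel's theorem, each integral in the sum has second moment at most $C\La^2/\log\La$. The sum is therefore $o(\La)$ in $L^1(\PP)$.

With probability tending to $1$, the left-hand side is thus nonzero, and some $\la$ satisfies the hypothesis of \eqref{eq:align}. For large $d$, the conclusion of \eqref{eq:align} contradicts \eqref{eq:testb}, because $\Theta_1(\la)\le C_2$. So the estimate in Proposition \ref{p:block} holds with probability at most $Cd^{-0.06}+o(1)\le1/j$.\qed

\section{Controllability results}\label{s:control}

Consider the controlled equation
$$
\om\,\d_t^2U-\d_x^2U=0,\qquad U(t,0)=f(t),\qquad U(t,1)=0,
$$
with initial data such that $(U_0,\om U_1)\in L^2(\Omega)\times H^{-1}(\Omega)$. Solutions are defined by transposition against finite sums of eigenmodes. The control $f$ brings $U$ to rest at time $T$ exactly when
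$$
\int_0^Tf(t)\,\d_xu(t,0)\,dt=\int_\Omega\om\,U_0\,u_1\,dx-\langle\om U_1,u_0\rangle
$$
for all such solutions $u$ of \eqref{eq:we}. If $(O_0)$ holds, the Hahn--Banach theorem provides a control $f\in L^2(0,T)$ for all data. The converse follows from the uniform boundedness principle. Our theorems therefore give the following.

\begin{thm}
Under the hypothesis of Theorem \ref{th:osc}(i), all such data can be brought to rest in time $2T_\om$ by a control in $L^2$, and this time cannot be shortened. This applies to almost every $\om\in X^{s,p}_+$ if $s>s_p$. If $s\le s_p$, then for almost every $\om\in X^{s,p}_+$ and every $T$, some data admit no control in $L^2(0,T)$.
\end{thm}

\section{Further comments and results}\label{s:further}

\begin{itemize}
\item[\textbf{(i)}] \textbf{The Cauchy problem}

The Fourier transform in space reduces $\d_t^2v-\om(t)\Delta v=0$ on $[0,1]\times\R^N$ to system \eqref{eq:S}. By Proposition \ref{p:side} and Lemma \ref{l:L2}, this equation has no loss of derivatives under the hypothesis of Theorem \ref{th:osc}(i). In particular this holds for almost every positive $s$-H\"older coefficient with $s>1/2$. In the sense of Baire category, on the contrary, it is the counterexamples that are generic \cite{GG19}.

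Conversely, an energy estimate with finite loss makes $B$ polynomially bounded. By Theorem \ref{th:crit}, it forces $\om\in H^s$ for all $s<1/2$. So the exponent $1/2$ in the examples of \cite{GG26} cannot be lowered.

\item[\textbf{(ii)}] \textbf{Open questions}

Theorem \ref{th:ae} settles typical observability in the energy space for all $0<s<1$ and all $p$. At $s=s_p$ we have not determined whether the typical loss is finite. We have also not decided whether Theorem \ref{th:osc} remains true for $r=2$.
\end{itemize}

\end{document}
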